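\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\Nm}{{\mathbf N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\perf}{{\operatorname{perf}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title[Integrality at a Prime by Counting]{Integrality at a Prime for the
Perfect Closure of a Global Field, without Class Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k^{\perf}$ be the perfect closure of a global field of odd
characteristic. Eisentr\"ager used the Brauer group to show that the
valuation ring of any prime of $k^{\perf}$ is diophantine. We give a short
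elementary proof that uses no local--global principle, reciprocity law or
division algebra. It rests on counting the solutions of one bilinear
equation in $\F_q[t]$, followed by the pigeonhole principle and a division
with remainder. The method also proves the corresponding theorem for all
global fields.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's Tenth Problem asks for a procedure that recognizes which
polynomial equations over $\Z$ are solvable in integers. By the work of
Davis, Putnam and Robinson \cite{DPR61} and Matiyasevich \cite{Mat70}, there
is none. The answer is also negative over function fields of curves over
finite fields, by theorems of Pheidas \cite{Phe91}, Videla \cite{Vid94},
Shlapentokh \cite{Shl96} and Eisentr\"ager \cite{Eis03}. A basic step there
is to express, by polynomial equations, that a function has no pole at a
given prime. This step is still used in current work, for example in
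\cite[Lemma~4.1]{PV26}.

\begin{defn}
Let $F$ be a field. A subset of $F^n$ is \emph{diophantine over $F$} if it
is the projection to $F^n$ of the zero set in $F^{n+r}$ of a polynomial with
coefficients in $F$, for some $r\geq 0$.
\end{defn}

By a prime $\pp$ of a field we mean a nontrivial absolute value $|\cdot|$ up
to equivalence. If $\pp$ is nonarchimedean, then $x$ is \emph{integral at
$\pp$} when $|x|\leq 1$, that is, when $\ord_\pp x\geq 0$. For a field $k$ of
characteristic $p$ we write $k^{\perf}=\bigcup_{j\geq 0}k^{1/p^j}$ for the
perfect closure. Our purpose is to give an elementary proof of the following
theorem of Eisentr\"ager \cite[Theorem~1.2]{Eis05}.

\begin{thm}\label{main}
If $k$ is a global field of characteristic $p>2$, then for every prime $\pp$
of $k^{\perf}$ the ring $\{x\in k^{\perf}:\ord_\pp x\geq 0\}$ is diophantine
over $k^{\perf}$.
\end{thm}

For global fields themselves the statement is older. Robinson
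\cite{Rob49,Rob59} and Kim and Roush \cite{KR92} treated number fields with
the Hasse--Minkowski theorem, and Rumely \cite{Rum80} used the Hasse norm
theorem; see also \cite{Shl94}. The shortest argument we know for global
fields is that of Daans \cite[Lemma~4.1 and Proposition~4.2]{Daa24}, which
starts from the Albert--Brauer--Hasse--Noether theorem. The proof of
Theorem~\ref{main} in \cite{Eis05} uses the exact sequence for the Brauer
group of $k$, together with the theory of local division algebras and their
orders. The later work of Shlapentokh and Springer \cite{SS24} on infinite
algebraic extensions relies on the Hasse norm theorem. The role of these
local--global principles is to produce a rational point on a variety that
has been prescribed in advance.

We avoid them by not prescribing the variety. Let $Q(y_0,\dots,y_3)$ be a
quadratic form that is anisotropic at $\pp$. On the quadric $Q=m$ the
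coordinate $y_0$ is bounded at $\pp$ in terms of $m$. An averaging argument
shows that for \emph{some} $m$ this coordinate takes so many values that
their differences give, up to scalars, all polynomials of degree less than a
given $n$. We do not know which $m$ this is, so we make it an unknown of the
diophantine definition. Its size at $\pp$ is then controlled by a division
with remainder. The resulting formula has more variables than the earlier
ones. In exchange, the only results quoted in the proof are the textbook
facts in Proposition~\ref{standard}, which serve to pass from $\F_q(t)$ to a
general $k$.

The use of anisotropic forms goes back to Robinson. We take the bounded set
of first coordinates from \cite{Eis05}, where the method is credited to
Poonen, and sums of two such sets appear in \cite{Poo09}. Bounding the number
of values of a polynomial from below by Cauchy--Schwarz and differencing is a
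classical device of additive number theory. What we believe to be new is the
idea of letting $m$ vary, so that this device can replace the local--global
principle.

Section~\ref{count} contains the count, and Section~\ref{perfect} completes
the proof of Theorem~\ref{main}. Section~\ref{global} is a supplement, in
which the same method recovers the theorem for all global fields
\cite[Theorem~3.1]{Eis05}.

\section{Background}

We recall two standard statements. The first part of the following lemma
will be used without comment.

\begin{lem}\label{descent}
Let $F$ be a field that is not algebraically closed.
\begin{enumerate}
\item A set defined from polynomial equations over $F$ by ``and'', ``or''
and existential quantifiers is diophantine over $F$.
\item If $E/F$ is a finite extension and $S\subseteq E$ is diophantine over
$E$, then $S\cap F$ is diophantine over $F$.
\end{enumerate}
\end{lem}

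\begin{proof}
Replace ``$f=0$ or $g=0$'' by $fg=0$. Replace ``$f=0$ and $g=0$'' by
$P(f,g)=0$, where $P$ is the homogenization of a nonconstant polynomial with
no root in $F$. For (2), expand the unknowns and the coefficients in a basis
of $E$ over $F$, and apply (1).
\end{proof}

\begin{prop}\label{standard}
Let $k$ be a global function field and $\pp$ a prime of~$k$.
\begin{enumerate}
\item If $\F_q$ contains the residue field of $\pp$, then every prime of the
constant field extension $k\F_q$ above $\pp$ has residue field $\F_q$.
\item Suppose that $\F_q\subseteq k$ and that $\pp$ has residue field $\F_q$.
For every sufficiently large $d$ there is $t\in k$ with pole divisor $d\pp$,
and then $[k:\F_q(t)]=d$.
\item With $t$ as in \textup{(2)}, if $x\in k$ is integral at $\pp$, then so
are the coefficients of its minimal polynomial over $\F_q(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
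For (1) see \cite[Theorem~3.6.3]{Sti09}. For (2), a consequence of
Riemann--Roch, see \cite[Proposition~1.6.6 and Theorem~1.4.11]{Sti09}. Part
(3) holds because $\pp$ is the only prime above the infinite prime of
$\F_q(t)$; see \cite[Proposition~3.3.1 and Corollary~3.3.5]{Sti09}.
\end{proof}

\section{Counting over polynomial rings}\label{count}

\noindent{\bf Notation.} Let $q\geq 5$ be a prime power, $s$ an
indeterminate and $n\geq 1$. We write $V_n$ for the set of the $q^n$
polynomials in $\F_q[s]$ of degree less than $n$, and $V_0=\{0\}$. The map
$a\mapsto a^2+a$ on $\F_q$ is not injective, so we can fix $e\in\F_q$ such
that $T^2+T+e$ has no root in $\F_q$. In particular $4e\neq 1$. Put
\[
N(a,b)=a^2+ab+eb^2,\qquad Q_s(y)=N(y_0,y_1)+sN(y_2,y_3).
\]

\begin{lem}\label{bilinear}
The equation $u_1v_1+u_2v_2+u_3v_3=0$ has fewer than $2q^{4n}$ solutions
with $u\in V_{n-1}\times V_n\times V_n$ and $v\in V_n^3$.
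\end{lem}

\begin{proof}
There are $q^{3n}$ solutions with $u=0$. If $u\neq 0$, write $u=gw$, where
$g$ is the monic greatest common divisor of the $u_i$. Let $h<n$ be the
largest degree of an entry of $w$, attained by $w_i$, say.

The $\F_q$-linear map $v\mapsto w\cdot v$ from $V_n^3$ to $V_{n+h}$ is onto.
Indeed, any $f\in V_{n+h}$ equals $w\cdot v$ for some $v\in\F_q[s]^3$. We may
reduce the two entries $v_j$ with $j\neq i$ modulo $w_i$, changing $v_i$ to
compensate. Then these entries have degree less than $h$, so
$\deg(w_iv_i)<n+h$, and $v\in V_n^3$. Hence our $u$ occurs in exactly
$q^{2n-h}$ solutions.

Now fix $h$. The degree of $g$ takes $n-h$ values. For each of them there
are at most $q^{n-1}$ pairs $(g,w_1)$, because $gw_1\in V_{n-1}$, and at most
$q^{2h+2}$ pairs $(w_2,w_3)$. So the number of solutions is at most
\[
q^{3n}+\sum_{h=0}^{n-1}(n-h)\,q^{3n+h+1}
\leq q^{4n}\Bigl(\frac1q+\frac1{(1-1/q)^2}\Bigr)
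\leq q^{4n}\Bigl(\frac15+\frac{25}{16}\Bigr).\qedhere
\]
\end{proof}

\begin{prop}\label{cover}
There is $m\in V_{2n}$ such that every $z\in V_n$ can be written as
\[
z=c(y_0-y_0')\quad\text{with }c\in\F_q,\quad y,y'\in V_n^4,\quad
Q_s(y)=Q_s(y')=m.
\]
\end{prop}

\begin{proof}
Consider the map
\[
\Phi:V_n^4\to V_n\times V_{2n},\qquad \Phi(y)=(y_0,Q_s(y)).
\]
We count the pairs $(y,u)$ with $\Phi(y+u)=\Phi(y)$. Since $4e\neq1$, the
substitution
\[
v=(v_0,v_1,v_2,v_3)=(2y_0+y_1,\ y_0+2ey_1,\ 2y_2+y_3,\ y_2+2ey_3)
\]
is a bijection of $V_n^4$. It turns our condition into $u_0=0$ and
\begin{equation}\label{collision}
u_1v_1+s(u_2v_2+u_3v_3)=-Q_s(u).
\end{equation}
For fixed $u$ the left side is linear in $v$, so replacing the right side by
$0$ does not decrease the number of solutions. The new equation is symmetric
in $u$ and $v$, and it forces $s$ to divide $u_1$ or $v_1$. In either case,
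division by $s$ gives the equation of Lemma~\ref{bilinear}. As $v_0$ is free,
there are fewer than $4q^{5n}$ pairs.

The number of pairs is the sum of the squares of the sizes of the fibers of
$\Phi$. By the Cauchy--Schwarz inequality, $\Phi$ therefore takes more than
$q^{8n}/(4q^{5n})=q^{3n}/4$ values. So for one of the $q^{2n}$ elements $m$
of $V_{2n}$, the set
\[
Y=\{y_0: y\in V_n^4,\ Q_s(y)=m\}
\]
has more than $q^n/4$ elements. Given $z\in V_n$, the $q\geq5$ translates
$Y+az$ with $a\in\F_q$ all lie in $V_n$, so two of them meet. Thus a nonzero
scalar multiple of $z$ lies in $Y-Y$.
\end{proof}

\section{Integrality at a prime for perfect closures in odd characteristic}
\label{perfect}

Let $k$ and $\pp$ be as in Theorem~\ref{main}, and put $K=k^{\perf}$. A
finite extension of the constant field of $k$ replaces $K$ by a finite
extension. By Lemma~\ref{descent}(2) and Proposition~\ref{standard}(1), we may
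therefore assume that $\F_q\subseteq k$ with $q\geq5$, and that the
restriction of $\pp$ to $k$ has residue field $\F_q$. Choose $t\in k$ with
pole divisor $d\pp$, where $d$ is odd. Then $|t|>1$. Let $K_0\subseteq K$ be
the perfect closure of $\F_q(t)$.

For $m\in K$ define
\[
B(m)=\{c(y_0-y_0'):\ c\in\F_q,\ \ y,y'\in K^4,\ \ Q_t(y)=Q_t(y')=m\}.
\]
The relation $z\in B(m)$ is diophantine in the pair $(z,m)$.

\begin{lem}\label{bound}
If $z\in B(m)$, then $|z|^2\leq|m|$.
\end{lem}

\begin{proof}
Every element of $K$ has a $p^j$-th power in $k$ for some $j$. So the residue
field of $K$ is still $\F_q$. For the same reason, and because $p$ and $d$
are odd, $|t|$ is not of the form $|a|^2$ with $a\in K$. Since $N$ has no
nontrivial zero over the residue field, $|N(a,b)|=\max(|a|,|b|)^2$ for all
$a,b\in K$. The two terms of $Q_t(y)$ thus have different absolute values
unless both vanish, and $|Q_t(y)|\geq|N(y_0,y_1)|\geq|y_0|^2$. The lemma now
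follows from the ultrametric inequality.
\end{proof}

The next proposition settles the case $k=\F_q(t)$, and the general case will
follow by taking an integral closure.

\begin{prop}\label{sandwich}
The diophantine set
\[
S=\{x\in K:\ \exists\,m,b,b'\in K\text{ such that }
t,\ xb,\ b',\ m-bb'\in B(m)\}
\]
satisfies $\{x\in K_0:|x|<1\}\subseteq S\subseteq\{x\in K:|x|\leq1\}$.
\end{prop}

\begin{proof}
Let $x\in S$. By Lemma~\ref{bound}, each of the four listed elements has
absolute value at most $|m|^{1/2}$. Since $|t|>1$, we get $|m|>1$, and hence
$|m-bb'|\leq|m|^{1/2}<|m|$. Therefore $|bb'|=|m|$, and
\[
|x|\,|m|=|xb|\,|b'|\leq|m|.
\]
This proves the second inclusion.

Now let $x\in K_0$ with $|x|<1$. Then $x\in\F_q(s)$ for some $s=t^{1/p^j}$.
Since $|s|>1$, we have $x=a/b$ with $a,b\in\F_q[s]$ and $\deg a<\deg b$. After
multiplying $a$ and $b$ by a power of $s$, we may assume that $n=\deg b$
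exceeds $p^j$. Take $m\in V_{2n}$ from Proposition~\ref{cover}. As $p$ is odd,
$t/s=s^{p^j-1}$ is a square, so $Q_s$ and $Q_t$ differ only by a rescaling of
$y_2$ and $y_3$. Hence $V_n\subseteq B(m)$. Let $b'$ be the quotient when $m$
is divided by $b$ with remainder. Then $t=s^{p^j}$, $xb=a$, $b'$ and $m-bb'$
all have degree less than $n$. So they lie in $B(m)$, and $x\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{sandwich}, the diophantine set $S+\F_q$ consists of
elements integral at $\pp$, and it contains all such elements of $K_0$. We
claim that for $x\in K$,
\[
|x|\leq1\iff\exists\,c_1,\dots,c_d\in S+\F_q:\quad
x^d+c_1x^{d-1}+\dots+c_d=0.
\]
If $|x|>1$, no such equation holds, because the term $x^d$ is larger than all
the others. If $|x|\leq1$, choose $j$ with $x^{p^j}\in k$. By
Proposition~\ref{standard}, $x^{p^j}$ is a root of a monic polynomial of degree
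at most $d$ whose coefficients lie in $\F_q(t)$ and are integral at $\pp$.
Multiplying by a power of the variable makes the degree exactly $d$. Taking
$p^j$-th roots gives the required equation for $x$.
\end{proof}

\section{Integrality at a prime for function fields and number fields}
\label{global}

The proof of Theorem~\ref{main} is now complete. In this section we show that
its method also applies to global fields.

\begin{thm}\label{globalthm}
The valuation ring of any nonarchimedean prime $\pp$ of a global field $k$ is
diophantine over $k$.
\end{thm}

For a function field, read Section~\ref{perfect} with $K=k$, $K_0=\F_q(t)$ and
$j=0$. The hypothesis $p>2$ was used only to know that $p^j$ is odd, so this
includes characteristic $2$.

From now on let $k$ be a number field of degree $d$, with ring of integers
$\OO$ and absolute norm $\Nm$. Fix an integral basis
$\omega_1=1,\omega_2,\dots,\omega_d$. For an integer $H\geq1$, let $V(H)$ be
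the set of elements of $\OO$ with coordinates in $[-H,H]$, and put $X=H^d$.
Implied constants never depend on $H$. We need a replacement for
Lemma~\ref{bilinear}.

\begin{lem}\label{bilinear2}
The equation $u_1v_1+u_2v_2+u_3v_3=0$ has $O(X^4)$ solutions with
$u,v\in V(H)^3$.
\end{lem}

\begin{proof}
We may assume $u\neq0$. Any three of the forms $u_1+cu_2+c^2u_3$, with
$c=0,\dots,2d$, are linearly independent. So under each embedding
$\sigma:k\to\C$, all but at most two of them have modulus
$\gg\max_i|\sigma u_i|_\infty$, and one of them has this property for every
$\sigma$. Take it as the new $u_1$, and replace $v_2,v_3$ by $v_2-cv_1$ and
$v_3-c^2v_1$. This preserves the equation and enlarges $H$ by a bounded
factor. It therefore suffices to count the solutions in which $a=u_1$ is
nonzero and all conjugates of $u_2/a$ and $u_3/a$ are $O(1)$.

Suppose an ideal $\dd$ contains a nonzero $a\in V(H)$. Reduction modulo the
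elements $a\omega_i$ gives representatives for $\OO/\dd$ in $V(O(H))$.
Translating by these representatives shows that each class modulo $\dd$
contains $O(X/\Nm\dd)$ elements of $V(H)$.

Fix $a$ and $\dd=(a,u_2,u_3)$. Each class in $\dd/a\OO$ contains $O(1)$
admissible values of $u_2$ or $u_3$, so there are $O((\Nm a/\Nm\dd)^2)$ pairs
$(u_2,u_3)$. The pair $(v_2,v_3)$ determines $v_1$, and its class lies in the
kernel of the surjection $(\OO/a\OO)^2\to\dd/a\OO$ given by $u_2v_2+u_3v_3$.
This kernel has order $\Nm a\,\Nm\dd$, and each of its elements comes from
$O((X/\Nm a)^2)$ pairs. So $a$ and $\dd$ account for
$O(X^2\,\Nm a/\Nm\dd)=O(X^3/\Nm\dd)$ solutions. Finally, each $\dd$ contains
$O(X/\Nm\dd)$ values of $a$, and $\sum_\dd(\Nm\dd)^{-2}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{globalthm} for number fields]
Choose $e,s\in\OO$ such that $T^2+T+e$ has no root modulo $\pp$ and
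$\ord_\pp s=1$. Define $Q_s$ and $\Phi$ by the formulas of
Section~\ref{count}. As in Lemma~\ref{bound}, we have $|y_0|^2\leq|Q_s(y)|$
on $k^4$.

For fixed $u$, differences of solutions of \eqref{collision} solve the
homogeneous equation. So Lemma~\ref{bilinear2}, applied to $(u_1,su_2,su_3)$,
shows that $O(X^5)$ pairs of points of $V(H)^4$ have the same image under
$\Phi$. By Cauchy--Schwarz the image has $\gg X^3$ elements. Hence for some
$m\in V(O(H^2))$, the set $Y=\{y_0:y\in V(H)^4,\ Q_s(y)=m\}$ has $\gg X$
elements. There is then an integer $r\geq 1$, independent of $H$, such that two
of the sets $Y,Y+z,\dots,Y+rz$ meet whenever $z\in\OO$ and $rz\in V(H)$. Put
\[
B(m)=\{(y_0-y_0')/c:\ c\in\{1,\dots,r\},\ \ y,y'\in k^4,\ \
Q_s(y)=Q_s(y')=m\}.
\]
Using $rH$ in place of $H$, we obtain constants $C$ and $\kappa$ such that
\begin{enumerate}
\item[(a)] for every $H$ there is $m\in V(CH^2)$ with $V(H)\subseteq B(m)$;
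\item[(b)] $|z|^2\leq\kappa|m|$ for all $m\in k$ and $z\in B(m)$.
\end{enumerate}

Fix a rational integer $\tau\geq C$ with $\kappa|\tau|<1$. Let $S$ be the
diophantine set of those $x$ for which there exist $m,b_0,\dots,b_3$ with
\[
x,b_0,b_1,b_2,b_3\in B(m)\qquad\text{and}\qquad m=b_0+\tau(b_1+b_2b_3).
\]
If $m\neq0$, then (b) gives $|\tau b_2b_3|<|m|$, so
$|m|^2=|b_0+\tau b_1|^2\leq\kappa|m|$. In all cases $|m|\leq\kappa$, and thus
$|x|\leq\kappa$ on $S$. On the other hand $\OO\subseteq S$. Indeed, given
$x\in\OO$, take $H\geq\tau$ with $x\in V(H)$ and take $m$ from (a). Dividing
the coordinates of $m$ by $\tau$ and then by $H$ gives
$m=b_0+\tau(b_1+Hb_3)$ with $b_0,b_1,H,b_3\in V(H)$.

Finally, choose $\ell\geq1$ such that $\pp^\ell=\gamma\OO$ is principal and
$\kappa|\gamma|<1$. Then
\[
|x|\leq1\iff\exists\,a,b\in S:\quad x^\ell(1+\gamma b)=a.
\]
The right side implies $|x|^\ell\leq\kappa<|\gamma|^{-1}$, so that
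$\ord_\pp x>-1$. Conversely, if $|x|\leq1$, then $x^\ell$ has a denominator in
$\OO\setminus\pp$, and hence one that is congruent to $1$ modulo $\gamma$. So
we can take $a,b\in\OO$.
\end{proof}

\end{document}
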